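\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H_8}
\newcommand{\hol}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sC}{\mathcal C}
\newcommand{\sM}{\mathcal M}
\newcommand{\NEB}{\mathcal{NEB}_4}
\newcommand{\tS}{\tilde S}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Def}{Def}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title[Burniat surfaces and intersections of five quadrics]
{Burniat surfaces with $K^2=4$: fundamental groups and intersections of five quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
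\maketitle

\section*{Introduction}

The Burniat surfaces with $K^2=4$ give rise to two connected components of the moduli space $\mathfrak M^{can}_{1,4}$. Those of non nodal type fill up a component $\mathcal B_4$ of dimension 2 (\cite{BC2}). By part 1) of the main theorem of Bauer and Catanese in \cite{BC3}, those of nodal type and the extended Burniat surfaces fill up a second component $\NEB$, which is irreducible, normal and unirational of dimension 3. All these surfaces have fundamental group $\HH\times(\ZZ/2)^2$, where $\HH$ is the quaternion group (\cite{BC1}).

The proofs go through local deformations and one parameter limits. They therefore say nothing about a surface which is not already known to be a deformation of a Burniat surface. This article has three aims:

\begin{enumerate}
\item to show that $p_g$, $K^2$ and the fundamental group alone force a minimal surface to lie in $\NEB$ or in $\mathcal B_4$;
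\item to classify, more generally, the surfaces with $p_g=0$, $K^2=4$ whose fundamental group has only the same order and the same abelianization as that of a Burniat surface, which brings to light a third component;
\item to give equations for the universal coverings of all these surfaces.
\end{enumerate}

We work over $\CC$. Our results are as follows.

\begin{theo}\label{main1}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K_S^2=4$. Then $\pi_1^{alg}(S)\cong\HH\times(\ZZ/2)^2$ if and only if $S$ is a Burniat surface or an extended Burniat surface, that is, if and only if $S$ belongs to $\NEB\cup\mathcal B_4$.
\end{theo}

The classification is stated in terms of Klein's ten fundamental quadrics:
\begin{gather*}
d_0=u_0^2+u_1^2+u_2^2+u_3^2,\\
d_k=u_0^2+u_k^2-u_i^2-u_j^2,\qquad e_k^{\pm}=u_0u_k\pm u_iu_j\qquad(\{i,j,k\}=\{1,2,3\}).
\end{gather*}
We put $(F_0,\dots,F_4):=(e_1^+,d_1,d_0,d_2,e_2^-)$, with indices in $\ZZ/5$.

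\begin{theo}\label{main2}
Let $\sM\subset\mathfrak M^{can}_{1,4}$ be the set of the surfaces with $H_1(S,\ZZ)\cong(\ZZ/2)^4$ and with algebraic fundamental group of order $32$.

1) If $X$ is the canonical model of a surface in $\sM$, then $\pi_1(X)$ has order $32$. The universal covering of $X$ is a complete intersection of five quadrics in $\PP^7$. In suitable coordinates $(u_0:\dots:u_3:v_0:\dots:v_3)$, and with nonzero constants $c_i$, it is given by one of the following systems:
\[
\begin{array}{lll}
\mathrm{(I)}& d_k(u)=c_k\,d_k(v)\quad(k=0,1,2,3),& e_1^+(u)=0;\\[2pt]
\mathrm{(II)}& d_k(u)=c_k\,d_k(v)\quad(k=1,2,3),& d_0(u)=d_0(v)=0;\\[2pt]
\mathrm{(III)}& F_i(u)=c_i\,F_{2i}(v)\quad(i\in\ZZ/5).
\end{array}
\]
The base of the Kuranishi family of $X$ is smooth.

2) $\sM$ consists of exactly three connected components of the moduli space, one for each type. They are irreducible, normal and unirational. Type {\rm(I)} gives $\NEB$ and type {\rm(II)} gives $\mathcal B_4$. Type {\rm(III)} gives a component of dimension $4$, whose surfaces have as fundamental group the extraspecial group $2^{1+4}_-$.
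\end{theo}

In particular, exactly two of the five groups of order 32 with abelianization $(\ZZ/2)^4$ occur, and in Theorem \ref{main1} the fundamental group cannot be replaced by the homology. The surfaces of type (III) appear to be new.

The closest earlier statement is for Burniat surfaces with $K^2=6$, which are characterized by their homotopy type (\cite{BC1}). Its proof uses the Albanese map of a finite \'etale covering, a tool which is lost when the fundamental group is finite (see \cite[section 4]{Ca1}). Part 1) of Theorem \ref{main2} is an analogue of the theorem of Mendes Lopes, Pardini and Reid on Campedelli surfaces with fundamental group of order 8 (\cite{MPR}). Neves and Pignatelli wrote the universal coverings of the Burniat surfaces with $K^2=3$ as complete intersections in $(\PP^1)^4$ (\cite{NP}). Free actions on intersections of four quadrics in $\PP^7$ are studied in \cite{Hua}.

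The main point of the proof is that the canonical class of the universal covering is divisible by two. To see this, we note that the Schur multiplier of $(\ZZ/2)^4$ is larger than the Brauer group of $S$. This produces an invariant line bundle on the maximal abelian covering which does not descend to $S$, and we analyse the quadratic relations among its sections and those of its Serre dual. The argument does not decide whether a fundamental group with abelianization $(\ZZ/2)^4$ and of order different from 32 can occur.

Section 1 contains the construction of the three families. In section 2 we produce the invariant line bundle, and in section 3 we prove the divisibility of the canonical class. Section 4 is devoted to the half-canonical map, and section 5 to the proof of the two theorems. A lemma on nets of quadrics is proved in the appendix.

\section{The ten quadrics and the three families}

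Let $\Ga:=(\ZZ/2)^4$ and let $A$ be its character group, written additively. The class of a cocycle of an elementary abelian 2-group is determined by its commutator form $\kappa$. The irreducible projective representations with a given cocycle have dimension $2^{\operatorname{rank}(\kappa)/2}$, and they differ from each other by characters.

If $\kappa$ is nondegenerate on $\Ga$, there is only one of them, the \emph{Heisenberg representation} $U$. It has a basis $u_0,\dots,u_3$, indexed by $\FF_2^2$, on which $\Ga$ acts by translating the indices and by multiplying with characters. Every $\gamma\ne1$ fixes two lines of $\PP^3$ pointwise. The stabilizer of a point is isotropic for $\kappa$, so it has order at most 4.

A \emph{linearization} is a choice, up to sign, of lifts $\hat\gamma\in GL(U)$ for which $S^2U$ is a linear representation of $\Ga$. The eigenvectors in $S^2U$ are then the ten fundamental quadrics. Their characters form a \emph{ten-set} $\sS\subset A$, that is, the zero set of a quadratic function $f\colon A\to\FF_2$ having ten zeros and a nondegenerate polar form (the dual of $\kappa$). Up to a translation, $\sum_i(-1)^{\beta\cdot i}u_iu_{i+\alpha}$ has character $(\alpha,\beta)$, and $f=\alpha\cdot\beta$. In this way linearized Heisenberg representations correspond bijectively to ten-sets. We write $Q_a$ for the quadric with character $a\in\sS$, and often identify it with $a$.

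We use the following classical facts on the even and odd characteristics in genus two (cf.\ \cite[chapter 10]{BL}, \cite{Hud}). A \emph{plane} in $A$ always means an affine plane.

\begin{itemize}
\item All ten-sets are affinely equivalent. The affine automorphisms of $\sS$ form a group $\mathfrak S_6$ and are induced by changes of the basis $u_i$.
\item This group is doubly transitive on $\sS$, and transitive on the planes contained in $\sS$. One of these planes is $\{d_0,\dots,d_3\}$. Its stabilizer induces $\mathfrak S_4$ on it and is transitive on the six $e_k^\pm$.
\item The six points of $A\setminus\sS$ have sum zero, and their fifteen differences are distinct. In particular $A\setminus\sS$ contains no plane.
\end{itemize}

Call \emph{vertex} a point of $\PP^3$ where the six quadrics outside some plane of $\sS$ vanish. After a change of basis a vertex is the point $(1:0:0:0)$, and the quadrics through it are the $e_k^\pm$.

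\begin{lemma}\label{klein}
1) Three of the quadrics, $Q_a,Q_b,Q_c$, have a finite intersection if $a+b+c\in\sS$, and contain a common line otherwise.

2) If the $Q_a$, $a\in I$, have a common zero and $|I|\ge2$, then they vanish at a vertex. Hence $\sS\setminus I$ contains a plane.

3) At a vertex the differentials of the six vanishing quadrics are proportional in three pairs, and satisfy no other relation. At any other point the vanishing quadrics have pairwise independent differentials and contain a common line.
\end{lemma}

\begin{proof}
We may assume that two of the quadrics are $e_1^\pm$. They meet in four lines, all equivalent to $u_0=u_3=0$. On this line $e_1^\pm,e_2^\pm$ vanish, with differentials $u_1du_0\pm u_2du_3$ and $u_2du_0\pm u_1du_3$. The pairs $\{e_3^\pm\}$, $\{d_0,d_3\}$, $\{d_1,d_2\}$ restrict, up to sign, to $u_1u_2$, $u_1^2+u_2^2$, $u_1^2-u_2^2$, and any two of these pairs form a plane. The assertions can be read off from this.
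\end{proof}

\begin{defin}\label{adm}
A pair of ten-sets $(\sS_1,\sS_2)$ is \emph{admissible} if $\sS_1\cup\sS_2\supset A\setminus\{0\}$. Let $u$, $v$ be the bases of the two representations, let $Q_a(u)$, $Q'_a(v)$ be their quadrics, and put $\sC:=\sS_1\cap\sS_2$.

The pairs of lifts $(\hat\gamma_1,\hat\gamma_2)$ of the elements $\gamma\in\Ga$ form a subgroup $G(\sS_1,\sS_2)\subset PGL_8$. It is an extension of $\Ga$ by the involution $z=(1,-1)$.

For $c\in(\CC^*)^{\sC\setminus\{0\}}$ let $Y_c\subset\PP^7$ be the invariant subscheme given by
\[
Q_a(u)=c_aQ'_a(v)\ \ (a\in\sC\setminus\{0\}),\qquad
Q_0(u)=0\ \text{ if }0\in\sS_1,\qquad Q'_0(v)=0\ \text{ if }0\in\sS_2 .
\]
\end{defin}

\begin{lemma}\label{three}
Up to $GL(A)$ and to the exchange of $\sS_1$ and $\sS_2$ there are exactly three admissible pairs. They yield the equations {\rm(I)}, {\rm(II)}, {\rm(III)}.
\end{lemma}

\begin{proof}
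The complements of $\sS_1$ and $\sS_2$ are either disjoint or meet only in $0$.

In the first case $\sC$ has four elements. It is the zero set of the quadratic function $f_1+f_2$, hence a plane, and $\sS_2=\sC\cup(A\setminus\sS_1)$. We may assume that $0\in\sS_1$ and that $\sC$ corresponds to $d_0,\dots,d_3$ in both representations. We obtain (I) if $0\notin\sC$ and (II) if $0\in\sC$.

In the second case $A\setminus\sS_1=\{0,p_1,\dots,p_5\}$, and the only relation among the $p_i$ is $\sum p_i=0$. Thus $\sS_1=\{p_i+p_j\}$ is the set of edges of a complete graph on five points. The nonzero points outside $\sS_2$ are five edges with sum zero, so they form a 5-cycle. This proves uniqueness.

To realize this pair, let $a_i$ be the character of $F_i(u)$. From the characteristics $(\alpha,\beta)$ one sees that the $a_i$ are affinely independent and that $a_{i-1}+a_i+a_{i+1}\in\sS_1$. Choose the linearization for which $\sum a_i=0$. Then $\sS_1$ consists of the $a_i$ and of the sums over the five consecutive triples in $\ZZ/5$. Give $F_{2i}(v)$ the character $a_i$. Then $\sS_2$ consists of the $a_i$ and of the sums over the five other triples. The pair is admissible and yields (III).
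\end{proof}

\begin{prop}\label{new}
In case {\rm(III)} we have $G(\sS_1,\sS_2)\cong2^{1+4}_-$. For general $c$, $Y_c$ is a smooth surface on which this group acts freely.
\end{prop}

\begin{proof}
$\Ga$ acts on the five $F_i$ by the even sign changes. An element $\gamma\neq1$ therefore splits $\ZZ/5$ into a set $J$ with $|J|\in\{1,2\}$ and its complement. It acts with one sign on six of the ten quadrics, and this sign equals $\hat\gamma^2$. The other four quadrics are those containing its fixed lines.

Count the signs on $\sS_1$, as described above. If $J$ is a point or a consecutive pair, the $F_i(u)$ which vanish on the fixed lines are those with $i\in J$. If $J$ is any other pair, they are those with $i\notin J$. For the $F_{2i}(v)$ the two kinds of pairs are exchanged.

So the lifts of $\gamma$ to $G(\sS_1,\sS_2)$ have square $z$ exactly when $|J|=2$. Squaring is thus a quadratic form on $\Ga$ with ten nonzero values, which identifies the group as $2^{1+4}_-$.

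\emph{The action is free.} Since $\sS_1\setminus\sC\subset A\setminus\sS_2$ contains no plane, the $F_i$ have no common zero. Hence $u\neq0$ and $v\ne0$ on $Y_c$, and $z$ has no fixed point there. At a point fixed by a lift of $\gamma\ne1$, both $u$ and $v$ lie on fixed lines of $\gamma$. If $|J|=2$, all five $F_i$ would vanish, which is impossible.

If $|J|=1$, the four remaining quadrics map the fixed lines to curves in $\PP^3$. These curves lie in no coordinate plane. They miss the coordinate points, because at most two further quadrics vanish at a point of a fixed line. Counting dimensions in each torus orbit, we see that the curves coming from $u$ miss a general torus translate of those coming from $v$.

\emph{Smoothness.} By generic smoothness it is enough to show that, at the points lying over a general $c$, the five equations have independent differentials on $\PP^7\times(\CC^*)^5$. A relation among these differentials can involve only indices $i$ with $F_i(u)=F_{2i}(v)=0$, as one sees by differentiating with respect to $c_i$. It has the form
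\[
\sum_{i\in I}\lambda_i\,dF_i(u)=0,\qquad\sum_{i\in I}\lambda_ic_i\,dF_{2i}(v)=0\qquad(\lambda_i\neq0,\ 2\le|I|\le4).
\]
For each triple of indices, the three quadrics contain a common line for exactly one of $u$, $v$. By Lemma \ref{klein}, 3), it follows that $|I|\ne3$ and that $u$ and $v$ are both vertices.

Each of the two relations then divides $I$ into pairs, and prescribes on these pairs the ratios $\lambda_i/\lambda_j$, respectively $\lambda_ic_i/\lambda_jc_j$. Eliminating $\lambda$, we find that a monomial $c_i/c_j$ or $c_ic_k/c_jc_l$ has a prescribed value. There are finitely many vertices, so this does not happen for general $c$.
\end{proof}

\section{Invariant line bundles on the coverings}

In sections 2, 3 and 4, $S$ is the minimal model of a surface in $\sM$, $K:=K_S$ and $G:=\pi_1^{alg}(S)$. We have $[G,G]=\{1,z\}$ and $G/\langle z\rangle=\Ga$, and $A$ is the torsion subgroup of $\Pic(S)$.

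Let $\tS\to S$ and $\pi\colon T\to S$ be the \'etale coverings with groups $G$ and $\Ga$. Both surfaces are regular. Hence $H^0(K_{\tS})$, respectively $H^0(K_T)$, is the regular representation minus the trivial one. $\Pic(\tS)$ has no torsion, and $\Pic(T)$ has one nonzero torsion element $\delta$, which is not a pull-back.

\begin{lemma}\label{squares}
The squares of four linearly independent sections of a line bundle on a regular surface span a space of dimension at least $3$.
\end{lemma}

\begin{proof}
The squares are pairwise non proportional. If they spanned a space of dimension 2, the sections would give a nonconstant rational map to a smooth intersection of two diagonal quadrics in $\PP^3$, that is, to an elliptic curve.
\end{proof}

The lattice $\Num(S)$ is unimodular of signature $(1,5)$, and $K$ is primitive and characteristic. So $K^\perp$ is even of determinant 4, hence it is the negative definite lattice $D_5$. Thus $(\Num(S),K)$ is isometric to the Picard lattice of a quartic Del Pezzo surface with its anticanonical class. There are forty \emph{roots} $r$ (with $r^2=-2$, $Kr=0$) and ten \emph{conic classes} $B$ (with $B^2=0$, $KB=2$). If $B$ is a conic class, so is $K-B$, and $|Br|\le1$ for every root $r$. We shall use the following facts.

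\begin{itemize}
\item A nonzero nef class $D$ has $KD\ge2$, with equality only for conic classes. This follows from the index theorem and from $D^2\equiv KD \pmod 2$.
\item The 32 elements of $\Num(S)/2$ with even square are represented exactly once by $0$, $K$, the ten conic classes, and the classes $K+r$, one for each of the twenty pairs $\pm r$.
\end{itemize}

Let $M$ be an invariant line bundle on $T$ or on $\tS$ such that $2M$ is the pull-back of a line bundle on $S$. We denote the numerical class of the latter by $D(M)$.

This applies to every invariant line bundle on $T$, since $H^2(\Ga,\CC^*)$ has exponent 2. It also applies to the line bundle of an invariant linear pencil without fixed part, whose square is the pull-back of the tangent bundle of $\PP^1$. The fixed part of an invariant linear system is a pull-back. So passing to the moving part subtracts twice an effective divisor from $D(M)$.

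\begin{lemma}\label{small}
1) If $D(M)$ is a conic class, it is orthogonal to all $(-2)$-curves.

2) If $h^0(M)\ge2$, then $KD(M)\ge2$. If $h^0(M)\ge3$, then $KD(M)\ge3$.
\end{lemma}

\begin{proof}
1) A $(-2)$-curve lifts isomorphically to the covering, so its intersection number with $D(M)$ is even.

2) We may assume that $|M|$ has no fixed part, so that $D(M)$ is nef and nonzero. If $KD(M)=2$, then $M^2=0$. Hence $M=kP$, where $|P|$ is an invariant pencil and $k=h^0(M)-1$. Since $KD(P)\ge2$, we get $k=1$.
\end{proof}

If $L$ is an invariant line bundle on $T$, then $\Ga$ acts projectively on its cohomology, with a commutator form $\kappa(L)$. This form is zero if and only if $L$ is a pull-back. Writing $D=D(L)$, we have
\begin{equation}\label{RR}
L^2=4D^2,\qquad K_TL=8KD,\qquad\chi(L)=16+2D^2-4KD.
\end{equation}

\begin{prop}\label{exists}
There is an invariant line bundle $L$ on $T$ with $D(L)\notin2\Num(S)$. For any such $L$ the number $D(L)^2$ is even, and it is divisible by $4$ if $\kappa(L)$ has rank $2$.
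\end{prop}

\begin{proof}
The Hochschild--Serre spectral sequence gives an exact sequence
\[
\Pic(S)\to\Pic(T)^\Ga\xrightarrow{\ \kappa\ }H^2(\Ga,\CC^*)\to H^2(S,\hol_S^*).
\]
The third group has order 64. Since $p_g=0$, the fourth one is $H^3(S,\ZZ)\cong H_1(S,\ZZ)$, of order 16. So $\kappa$ takes at least four values. If $D(L)\in2\Num(S)$, then $L$ differs from a pull-back by $0$ or $\delta$, and this accounts for only two values.

If $\kappa(L)$ has rank 4, then $\chi(L)$ is divisible by 4, so $D^2$ is even. If it has rank 2, with radical $R$, then $L$ descends to an invariant line bundle on $T/R$ whose cohomology groups have even dimension. Thus $4+(D^2-2KD)/2$ is an even integer, and $D^2\equiv0\pmod 4$.
\end{proof}

\begin{lemma}\label{image}
Let $W\subset H^0(T,L)$ be a stable subspace such that $\Ga$ acts faithfully on its projectivization. Then the image $Y$ of the associated map is a surface.

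Let $d$ be the degree of $Y$ and $g$ the geometric genus of a general hyperplane section. If $\kappa(L)$ is nondegenerate and $d>2g-2$, then $d+2-g$ is divisible by $4$.
\end{lemma}

\begin{proof}
A curve dominated by $T$ is rational, and $\Ga$ does not embed in $PGL_2$. On an equivariant resolution of $Y$, which is regular, the hyperplane bundle has $d+2-g$ independent sections. They form a sum of Heisenberg representations.
\end{proof}

\section{The canonical class of the universal covering is even}

\begin{theo}\label{even}
$K_{\tS}$ is divisible by $2$ in $\Pic(\tS)$.
\end{theo}

Throughout this section we assume the contrary. Let $L$ be as in Proposition \ref{exists}. Then $D(L)\not\equiv K\pmod 2$. After adding a pull-back to $L$, the class $D(L)$ is therefore a conic class or has the form $K+r$.

\begin{prop}\label{conic}
We may choose $L$ such that $D(L)$ is a conic class.
\end{prop}

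\begin{proof}
Suppose that $D(L)=K+r$. Then $\kappa(L)$ is nondegenerate and $\chi(L)=4$. Replacing $L$ by $K_T-L$ if necessary, we find a Heisenberg representation $U\subset H^0(L)$.

Remove its fixed part. The new class $D=D(L)$ is nef, with $KD\le4$ and $D^2\equiv2\pmod 4$. So again $D^2=2$ and $KD=4$. Base points come in orbits of 16, while $L^2=8$. Thus $U$ defines a morphism $\varphi$ onto a surface $Y\subset\PP^3$ of degree $d\in\{2,4,8\}$.

\smallskip\noindent
$\underline{d=8.}$ A general curve of the system is smooth of genus 21 and maps birationally onto a plane octic, which must be smooth. Hence $Y$ is normal and $\varphi$ is its minimal resolution. So $K_T=4L-\pi^*Z$, where $Z$ is effective and $KZ=4$.

Every $\gamma\ne1$ fixes some point $y\in Y$. The fibre over $y$ is connected, and $\gamma$ acts freely on the canonical model of $T$. So this fibre contains a curve $C$ with $K_TC>0$, which is then a component of $\pi^*Z$. Since $KZ=4$, the points with nontrivial stabilizer form at most four orbits. Their stabilizers contain at most $4\cdot3<15$ nontrivial elements in all, a contradiction.

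\smallskip\noindent
$\underline{d=4.}$ If $Y$ is not normal, Lemma \ref{image} gives $g=2$. The singular curve is then an invariant line, which is impossible. So $Y$ is normal. Its resolution is regular, so $Y$ has at most one non rational singular point. It has none, because $\Ga$ fixes no point.

Thus $Y$ is a K3 surface with at most rational double points. Since $p_g(S)=0$, some $\gamma$ changes the sign of its 2-form. We may represent $\gamma$ by the matrix $\operatorname{diag}(1,1,-1,-1)$, of determinant 1. Then the equation of $Y$ changes sign, so $Y$ contains the two fixed lines of $\gamma$. The curves of $T$ mapping onto these lines form an invariant divisor $\pi^*C$. As $\deg\varphi=2$, we have $0<L\cdot\pi^*C\le4$. But $L\cdot\pi^*C=8DC$, a contradiction.

\smallskip\noindent
$\underline{d=2.}$ Now $Y$ is a fundamental quadric, and $\Ga$ preserves its two rulings. So $L=P_1+P_2$, with invariant free pencils $|P_i|$. Since $KD(P_1)+KD(P_2)=4$, both $D(P_i)$ are conic classes.
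\end{proof}

From now on $D(L)=B$ is a conic class. Put $B':=K-B$ and $N:=K_T-L$, so that $D(N)=K+B'$. By \eqref{RR} and Lemma \ref{small} we have $\chi(L)=8$ and $h^0(L)\le2$.

The next lemma treats the borderline case of Bogomolov's inequality through Donaldson's theorem, an idea used by Kotschick in \cite{Ko}.

\begin{lemma}\label{two}
Each of the sixteen eigenspaces of $\Ga$ in $H^0(T,2N)$ has dimension $2$.
\end{lemma}

\begin{proof}
The eigenspaces are the spaces $H^0(S,K+\Lambda)$, where $\Lambda$ is a line bundle in the class $B'$. We have $\chi(K+\Lambda)=2$ and $h^2(K+\Lambda)=0$. If $h^1(K+\Lambda)\ne0$, there is a non split extension
\[
0\to\hol_S\to\mathcal E\to\Lambda\to0,\qquad c_1(\mathcal E)^2=4c_2(\mathcal E)=0 .
\]
Let $H=K+\varepsilon H_0$, with $H_0$ ample and $\varepsilon>0$ so small that $HB'<4$. We claim that $\mathcal E$ is $H$-stable.

Otherwise it has a saturated subsheaf $\Lambda(-Z)$, with $Z>0$ and $2HZ\le HB'$. Then $KZ\le1$, and $c_2=0$ gives $Z^2\ge B'Z$. If $KZ=0$, then $Z^2<0=B'Z$ by Lemma \ref{small}, which is absurd. If $KZ=1$, then $B'-2Z$ is orthogonal to $K$ and has nonnegative square. So $B'=2Z$, whereas conic classes are primitive.

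By \cite{Do}, a stable bundle of rank 2 with $c_1^2=4c_2$ is projectively flat. The monodromy $\pi_1(S)\to PU(2)$ factors through $G$, because finitely generated linear groups are residually finite. So $\mathcal E$ pulls back to a bundle $M\oplus M$ on $\tS$. Hence $B'$ is divisible by 2 on $\tS$, and so is $K=B+B'$, against our assumption.
\end{proof}

The following two propositions give the contradiction which proves Theorem \ref{even}.

\begin{prop}
$\kappa(L)$ does not have rank $4$.
\end{prop}

\begin{proof}
Otherwise $h^0(L)=0$, and $H^0(N)$ contains $U\oplus U$, where $U$ is the Heisenberg representation. Let $Y\subset\PP^7$ be the image surface and let $d\geq6$ be its degree.

We have $S^2(U\oplus U)=3\,S^2U\oplus\Lambda^2U$. By Lemma \ref{two} its image in $H^0(2N)$ has dimension at most $20+6$. So $Y$ lies on at least ten independent quadrics.

The moving part $N_0$ of the system has $KD(N_0)\le6$ and $D(N_0)^2\equiv0\pmod4$. Hence $N_0^2\in\{0,16,32\}$. The base points come in orbits of 16, so $d\in\{8,16,32\}$.

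We claim that there is a $\Ga$-stable family of linear subspaces $\PP^2\subset\PP^7$, parametrized by $\PP^1$.

If $d=8$, Castelnuovo's bound gives $g\le2$, and then $g=2$ by Lemma \ref{image}. The moving part of the adjoint system is a pencil of conics, and we take their spans.

If $d\ge16$, a general $\PP^5$ meets $Y$ in $d$ points in general position, which impose at most 11 conditions on quadrics. Castelnuovo's lemma (\cite[III.2]{ACGH}) says that $2n+3$ or more points in general position in $\PP^n$, imposing only $2n+1$ conditions on quadrics, lie on a rational normal curve. So the quadrics through $Y$ cut out a rational normal quintic in $\PP^5$. Their base locus therefore has a unique component of dimension 3, which is nondegenerate of degree 5, hence a rational normal scroll. We take its ruling, and the claim is proved.

The kernel $\Ga_1$ of the action of $\Ga$ on $\PP^1$ has order at least 4. It preserves vector subspaces of dimension 3, so it is isotropic, of order 4. Its four eigenspaces are permuted transitively by $\Ga$. Hence a general member of our family meets all four in subspaces of the same dimension. These dimensions add up to 3, which is absurd.
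\end{proof}

\begin{prop}\label{rank2}
$\kappa(L)$ does not have rank $2$.
\end{prop}

\begin{proof}
Otherwise let $R$ be its radical. $L$ descends to $T/R$ in four ways. Each descent has $\chi=2$ and even $h^0$, so at most one of them has sections. By duality $H^0(N)$ contains three irreducible representations $n_1,n_2,n_3$ of dimension 2, belonging to distinct characters of $R$. By Lemma \ref{image} they map $T$ onto a surface in $\PP^5$.

Choose bases $(x_j,y_j)$ of the $n_j$ in which each $\gamma$ acts, up to sign, by the same matrix of $SL_2$. We may assume that the eigenvectors in $S^2n_j$ are
\[
\sigma_1(n_j)=x_j^2+y_j^2,\qquad\sigma_2(n_j)=i(x_j^2-y_j^2),\qquad\sigma_3(n_j)=2ix_jy_j .
\]
Note that $\sum\sigma_k^2=0$. The character of $\sigma_k(n_j)$ does not depend on $j$. So Lemma \ref{two} gives three nontrivial relations
\begin{equation}\label{net}
c_{k1}\sigma_k(n_1)+c_{k2}\sigma_k(n_2)+c_{k3}\sigma_k(n_3)=0\qquad(k=1,2,3).
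\end{equation}

No row of the matrix $(c_{kj})$ has two zeros. Neither has a column, by Lemma \ref{squares}, since any two of the $\sigma_k$ span the same space as two squares. By changing the basis of $n_j$ we can multiply the column $j$ by a scalar and change the signs of its entries independently. We distinguish three cases.

\smallskip\noindent
a) \emph{Two rows of $(c_{kj}^2)$ are proportional.} We may assume that the relations are
\[
\textstyle\sum x_j^2=\sum y_j^2=\sum c_jx_jy_j=0 .
\]
Thus $(x_j)$ and $(y_j)$ map $T$ onto conics. By the third relation both maps are composed with the same irreducible pencil $|P|$. This pencil is invariant, because $\Ga$ permutes the two spans.

The moving part of each of the two systems is a multiple of $2P$. As $KD(N)=6$ and $KD(P)$ is even, both are equal to $2P$, and $D(P)$ is a conic class. The six sections are independent, so $h^0(N-2P)\ge2$.

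If $P_1$ is the moving part of $|N-2P|$, then $D(P_1)$ is a conic class and
\[
2K-B=2D(P)+D(P_1)+2Z,
\]
where $Z$ is supported on $(-2)$-curves. By Lemma \ref{small}, 1), we have $Z^2=0$, so $Z=0$. Since $D(P_1)\equiv B\pmod2$, we have $D(P_1)=B$. Hence $K=D(L+P)$, against our assumption.

\smallskip\noindent
b) \emph{Two columns of $(c_{kj}^2)$ are proportional.} We may assume that the relations are $\sigma_k(n_1)+\sigma_k(n_2)=c_k\sigma_k(n_3)$. Squaring and adding gives
\[
4(x_1y_2-x_2y_1)^2=\textstyle\sum_k c_k^2\,\sigma_k(n_3)^2 .
\]
By a) the $c_k^2$ are distinct, so the binary quartic on the right has simple roots. Then $T$ dominates an elliptic curve, a contradiction.

\smallskip\noindent
c) \emph{No two rows and no two columns of $(c_{kj}^2)$ are proportional.} The discriminant of the net \eqref{net} is the union of the three distinct reduced conics $\sum_kc_{kj}^2\lambda_k^2=0$. A coordinate point lies on at most one of them. Any other point of the coordinate triangle lies on at most two, which are smooth there. Outside the triangle they are smooth and pairwise transversal. So the discriminant is reduced and has only simple singularities.

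By Lemma \ref{K3} the image of $T$ is a component of the base locus of the net, and the residue 2-form pulls back to a nonzero holomorphic form on $T$. Our lifts of the elements of $\Ga$ act with determinant 1 both on $\CC^6$ and on the net. So the form is invariant, contradicting $p_g(S)=0$.
\end{proof}

\section{The half-canonical map}

Let $\theta\in\Pic(\tS)$ be the unique element with $2\theta=K_{\tS}$. We have $\chi(\theta)=16$ and $h^0(\theta)=h^2(\theta)$, so $h^0(\theta)\ge8$.

Each $g\in G$ has two lifts $\pm\hat g$ to $\theta$ which induce the natural action on $K_{\tS}$. Choose $r\in G$ of order 4 and $g\in G$ with $grg^{-1}=r^{-1}$; they exist since $G$ contains a nonabelian subgroup of order 8. Taking $\hat z:=\hat r^2$, we get
\begin{equation}\label{zhat}
\hat g\hat z\hat g^{-1}=\hat z^{-1}.
\end{equation}

\begin{lemma}\label{central}
$\hat z$ commutes with all the lifts, and $\hat z^2=1$.
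\end{lemma}

\begin{proof}
By \eqref{zhat} it suffices to prove the first assertion. If it fails, the elements whose lifts commute with $\hat z$ form a subgroup $G_0$ of index 2, which contains all elements of order 4. So all elements outside $G_0$ are involutions, and $G_0$ is abelian. Hence $g\notin G_0$, and $\hat z^2=-1$.

The two eigenspaces of $\hat z$ in $H^0(\theta)$ are exchanged by $\hat g$. The one with eigenvalue $i$ is a projective representation of $G_0/\langle z\rangle\cong(\ZZ/2)^3$, of dimension at least 4.

Suppose that its irreducible summands have dimension 1. Then we find four independent sections whose squares lie in one eigenspace of $G_0$ in $H^0(K_{\tS})$. This eigenspace has dimension at most 2, against Lemma \ref{squares}.

Otherwise there are two summands $n,n'$ of dimension 2. Put $m:=\hat gn$, $m':=\hat gn'$, $V:=n\oplus m$ and $V':=n'\oplus m'$. The representations $V$ and $V'$ differ by a character of $\Ga$, so $S^2V\cong S^2V'$. The subspace $n\otimes m\subset S^2V$ is the sum of four distinct characters of $\Ga$. Under $G_0$ it is a twist of $\operatorname{End}(n)$, so the determinant form on it is diagonal in the eigenbasis.

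Each character of $\Ga$ occurs at most once in $H^0(K_{\tS})$. So the eigenvectors of $n\otimes m$ and of $n'\otimes m'$ map to multiples $\alpha_hx_h$ and $\alpha'_hx_h$ of the same three or four independent sections $x_h$. The vanishing of the two determinants gives nontrivial relations
\[
\textstyle\sum\alpha_h^2x_h^2=0,\qquad\sum\alpha_h'^2x_h^2=0 .
\]
The $x_h^2$ are pairwise non proportional, and by Lemma \ref{squares} they satisfy at most one relation. Hence $\alpha_h'=\pm c\,\alpha_h$ for some constant $c\neq0$.

A similitude of the determinant form is given by left and right multiplications, possibly composed with the transposition. So, in suitable bases and possibly after exchanging $n'$ and $m'$, we have $n'_jm'_k=n_jm_k$ for all $j,k$. This means that $n'=\phi\, n$ and $m'=\phi^{-1}m$, for a nonconstant rational function $\phi$.

Every element of $G$ sends $\phi$ to a multiple of $\phi^{\pm1}$, so the pencil defined by $\phi$ is invariant. Let $P$ be its line bundle. The sections in $n$ vanish on the poles of $\phi$, and those in $m$ vanish on its zeros. Thus $V\oplus V'$ is contained in the product of the pencil with $H^0(\theta-P)$, and $h^0(\theta-P)\ge4$. But $KD(\theta-P)=4-KD(P)\le2$, against Lemma \ref{small}.
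\end{proof}

It follows that $\theta$ descends to two invariant line bundles $\theta_1$ and $\theta_2=\theta_1+\delta$ on $T$, with $2\theta_j=K_T$. By \eqref{RR} and duality, $h^0(\theta_j)\ge4$.

\begin{lemma}\label{free}
The forms $\kappa(\theta_1)$ and $\kappa(\theta_2)$ are distinct and nondegenerate. Every Heisenberg representation in $H^0(\theta_j)$ is base point free.
\end{lemma}

\begin{proof}
The two forms differ by $\kappa(\delta)\ne0$. If one of them were degenerate, $H^0(\theta_j)$ would have two irreducible summands of dimension at most 2 with isomorphic symmetric squares. These squares would have the same image in $H^0(K_T)$. This is absurd in dimension 1, and contradicts Lemma \ref{squares} in dimension 2.

Let $\pi^*Z$ be the fixed part of a Heisenberg system. Then $K-2Z$ is nef and nonzero, so $KZ\le1$ and $Z^2\ge KZ-1$. By parity and the index theorem, $Z=0$. Since $\theta_j^2=16$, an orbit of base points would force the image to be a curve, against Lemma \ref{image}.
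\end{proof}

Choose Heisenberg representations in $H^0(\theta_1)$ and $H^0(\theta_2)$, with bases $u$ and $v$. The action on $K_T$ linearizes them. We obtain ten-sets $\sS_j=\{f_j=0\}$, where $f_1$ and $f_2$ have distinct polar forms. As before $\sC:=\sS_1\cap\sS_2$, and $|\sC|\ge4$. The eight sections define a morphism of $\tS$ onto a nondegenerate surface $Y\subset\PP^7$, which misses $\{u=0\}$ and $\{v=0\}$.

\begin{lemma}\label{bir}
The morphism $\tS\to Y$ is birational, and $Y$ has degree $32$.
\end{lemma}

\begin{proof}
Let $e$ be its degree, so that $d:=\deg Y=32/e$. Let $Y'$ be an equivariant resolution of $Y$, and let $p$ be the genus of a general hyperplane section of $Y'$.

The involution $z$ acts freely on the regular surface $Y'$. So the anti-invariant 2-forms on $Y'$ form a space of dimension $\chi(\hol_{Y'/z})\ge1$. Since $z$ is a commutator, this dimension is at least 2.

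Pull these forms back to $\tS$. The moving part of the resulting system is the pull-back of a nonzero nef class $\Lambda$ on $S$, and has degree $16K\Lambda\ge32$ with respect to $\theta$. On the other hand this degree is at most $e(2p-2-d)$. Hence $p\ge d+1$.

Castelnuovo's bound for curves in $\PP^6$ gives $p\le2$ if $d=8$, and $p\le15$ if $d=16$. Therefore $d=32$.
\end{proof}

By a \emph{relation} we now mean an element of the kernel of the map $S^2\langle u\rangle\oplus S^2\langle v\rangle\to H^0(K_T)$. There are at least $20-15=5$ independent relations. For each $a\in\sC$, some nontrivial combination of $Q_a(u)$ and $Q'_a(v)$ is a relation.

\begin{prop}\label{component}
$Y$ is an irreducible component of the zero locus of the relations.
\end{prop}

\begin{proof}
Assume first that $|\sC|=4$. As in Lemma \ref{three}, $\sC$ is a plane, and we may assume that it gives four independent diagonal relations. They define a Kummer covering of $\PP^3$, branched on the eight planes $u_j^2=0$, $v_j^2=0$. These planes are distinct, because $Y$ is nondegenerate. So the covering is a normal complete intersection threefold, and hence irreducible. A fifth relation cuts out a surface on it.

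Assume now that $|\sC|\ge5$. Suppose that the relations vanish on an irreducible cone $Z\subset\CC^8$ of dimension at least 4, containing the cone over $Y$.

\smallskip
\emph{Step 1: both projections $Z\to\CC^4$ are dominant.} By symmetry it suffices to treat the projection to $u$. The sections $u$ map $T$ onto a surface, so at most one $Q_a(u)$ is itself a relation. Let $I\subset\sC$ be the set of the other indices, so that $|I|\geq4$. For $b\in I$, the quadric $Q_b'(v)$ is a constant multiple of $Q_b(u)$ on $Z$.

It is therefore enough to show that the map $(Q'_b)_{b\in I}\colon\CC^4\to\CC^I$ has a finite fibre through some point $v$ coming from $Y$. This is clear if the $Q_b'$ have no common zero. Otherwise, by Lemma \ref{klein}, we may assume that they are among the $e_k^\pm$.

Suppose that they are exactly $e_1^\pm,e_2^\pm$. The other six quadrics form three pairs with the same difference, and at least two of these pairs lie outside $\sS_1$. This is impossible, since the differences of $A\setminus\sS_1$ are distinct.

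So, after renumbering and rescaling the coordinates, our quadrics include $e_1^\pm,e_2^+,e_3^+$. With $s_\pm=v_0\pm v_1$ and $t_\pm=v_2\pm v_3$, these four span the same space as
\[
\alpha=s_+^2-s_-^2,\qquad\beta=t_+^2-t_-^2,\qquad\mu=s_+t_+,\qquad\nu=s_-t_- .
\]
The equation $\mu^2/s_+^2-\nu^2/(s_+^2-\alpha)=\beta$ shows that the fibres are finite where $\beta\mu\nu\neq0$. Finally $\beta\mu\nu$ is a product of linear forms, so it does not vanish identically on $Y$.

\smallskip
\emph{Step 2.} By Step 1 no single quadric is a relation. So $Q_a(u)=c_aQ_a'(v)$ on $Z$, with $c_a\ne0$, for all $a\in\sC$. Neither $\sS_1\setminus\sC$ nor $\sS_2\setminus\sC$ contains a plane. By Lemma \ref{klein}, 2), both projections of $Z$ are therefore finite, and so surjective.

Hence, for distinct $a,b,c\in\sC$, the zero loci of $Q_a,Q_b,Q_c$ and of $Q'_a,Q'_b,Q'_c$ have the same dimension. By Lemma \ref{klein}, 1), the quadratic function $f_1+f_2$ vanishes at $a+b+c$. It also vanishes on $\sC$, so it vanishes on the affine span of $\sC$, which has dimension at least 3.

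Its polar form is not zero. So it is the product of two independent affine functions, and the span of $\sC$ is a hyperplane. Then $f_1$ and $f_2$ differ at exactly four points, that is, $|\sC|=8$. Thus $f_1$ vanishes on a whole hyperplane, contradicting the nondegeneracy of its polar form.
\end{proof}

\section{The three connected components}

\begin{proof}[Proof of Theorem \ref{main2}]
1) By Proposition \ref{component}, $Y$ is a component of the intersection of five general relations. The degrees of all the components of such an intersection add up to at most 32 (\cite[Example 12.3.1]{Fu}). By Lemma \ref{bir}, $Y$ is therefore the complete intersection of these five quadrics, and there are no further relations.

Let $\tilde X$ be the canonical model of $\tS$. The morphism $\tilde X\to Y$ is finite and birational, and it pulls back $\omega_Y=\hol_Y(2)$ to $\omega_{\tilde X}$. So the conductor is trivial, and $\tilde X\cong Y$. By the Lefschetz theorem for complete intersections $Y$ is simply connected. Hence $\pi_1(X)=\pi_1(S)=G$.

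Since there are exactly five relations, the twenty quadrics span $H^0(K_T)$. So the pair $(\sS_1,\sS_2)$ is admissible, and $G$ acts on $\PP^7$ as $G(\sS_1,\sS_2)$. By Lemma \ref{three} the pair has type (I), (II) or (III).

We check that, for $a\in\sC\setminus\{0\}$, the relation involves both $u$ and $v$. Otherwise the intersection of $Y$ with $\{u=0\}$ or with $\{v=0\}$ would be defined in $\PP^3$ by one of the following: three quadrics; three of the $d_k$ together with $e_1^+$; four of the $F_i$. In the second case a point with $u_j^2=\pm1$ for all $j$ is a common zero. In the third case we may assume, by cyclic symmetry, that $F_2$ is omitted, and then $(1:0:0:1)$ is a common zero. So the intersection would be nonempty, against Lemma \ref{free}. Hence $Y=Y_c$ for some $c$.

The normal bundle $\hol_Y(2)^5$ has no $H^1$. The Euler sequence gives $H^1(\Theta_{\PP^7}|_Y)=0$, because the map $H^2(\hol_Y)\to H^2(\hol_Y(1))^8$ is dual to a surjection. Hence $\Def(Y)$ is smooth, and so is its fixed locus $\Def(Y)^G=\Def(X)$ (cf.\ \cite{Ca2}).

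\smallskip
2) The set $\sM$ is defined by topological conditions, so it is a union of connected components. It is normal by 1).

For each of the three types, consider the open set of those $c$ for which $Y_c$ is a surface with at most rational double points and the action is free. Let $\sM_{\rm I}$, $\sM_{\rm II}$, $\sM_{\rm III}$ be the images of these open sets in the moduli space. Each of them is empty, or irreducible and unirational. By 1) they cover $\sM$.

The coordinates $u$ and $v$ span the two eigenspaces of $\hat z$ in $H^0(\theta)$. So the surface determines $c$ up to a common factor and finitely many choices. The three sets, if nonempty, thus have dimensions 3, 2 and 4.

A complete intersection of five quadrics in $\PP^7$ has $K^2=128$ and $\chi=32$. So Proposition \ref{new} shows that $\sM_{\rm III}$ is a nonempty subset of $\sM$, and that its surfaces have fundamental group $2^{1+4}_-$.

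The surfaces in $\NEB$ and $\mathcal B_4$ have fundamental group $\HH\times(\ZZ/2)^2$. These two distinct connected components are therefore contained in $\sM_{\rm I}\cup\sM_{\rm II}$, a union of two connected sets. Comparing dimensions we find $\sM_{\rm I}=\NEB$ and $\sM_{\rm II}=\mathcal B_4$. The rest of $\sM$ is $\sM_{\rm III}$, which is thus a connected component as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\pi_1^{alg}(S)\cong\HH\times(\ZZ/2)^2$, then $S$ lies in $\sM$ and is not of type (III). By Theorem \ref{main2} it belongs to $\NEB\cup\mathcal B_4$. The converse follows from the computation of the fundamental group in \cite{BC1} and from \cite{BC3}.
\end{proof}

\section{Appendix: nets of quadrics in $\PP^5$}

The singularities of the base locus of a net of quadrics and those of its discriminant are closely related (see \cite{Wa}). We give a direct proof of the statement used in Proposition \ref{rank2}. It relies on the link between canonical singularities and bounded densities of direct image measures, in the spirit of \cite{AA}.

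\begin{lemma}\label{K3}
Let $q=(q_1,q_2,q_3)$ be three quadratic forms on $\CC^6$, and put $q_\lambda:=\sum\lambda_kq_k$. Assume that $\det q_\lambda=0$ is a reduced plane sextic with only simple singularities. Then $\{q=0\}\subset\PP^5$ is a generically reduced surface, and its residue $2$-form $\omega$ is holomorphic on a resolution of each component.
\end{lemma}

\begin{proof}
Let $\mu$ be the direct image, under $q\colon\CC^6\to\CC^3$, of the measure with density $|w|^2e^{-|w|^2}$. In suitable unitary coordinates $q_\lambda=\sum s_jw_j^2$, where $s_j\ge0$ and $\prod s_j=|\det q_\lambda|$. We have
\[
\int_{\CC^6}e^{-t|w|^2+i\operatorname{Re}q_\lambda(w)}=\pi^6\prod_j(t^2+s_j^2)^{-1/2}.
\]
Differentiating at $t=1$, we obtain the Fourier transform
\[
\hat\mu(\lambda)=\pi^6\prod_j(1+s_j^2)^{-1/2}\cdot\sum_j(1+s_j^2)^{-1}.
\]
Now $\rho^5\hat\mu(\rho\lambda)$ is the derivative, with respect to $\rho$, of $\pi^6\rho^6\prod_j(1+\rho^2s_j^2)^{-1/2}$. Hence
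\[
\int_{\CC^3}|\hat\mu|=\pi^6\int_{|\lambda|=1}|\det q_\lambda|^{-1}.
\]
This integral is finite, because simple curve singularities have log canonical threshold greater than $1/2$. So $\mu$ has a bounded density, and the ball of radius $\varepsilon$ around the origin has mass $O(\varepsilon^6)$.

A component of $q^{-1}(0)$ of codimension at most 2 would give this ball a mass of order at least $\varepsilon^4$. Suppose that $dq$ has rank at most 2 along a component of codimension 3. Near a general point of it we would have $|q|\le C(|t_1|+|t_2|+|t_3|^2)$ in suitable local coordinates, giving a mass of order at least $\varepsilon^5$. So $q$ is a submersion at the general point of every component of $q^{-1}(0)$.

By Fatou's lemma, $|w|^2e^{-|w|^2}\,|dw/dq|^2$ has a finite integral over the smooth part of the cone $q^{-1}(0)$. Integrating first along the lines of the cone, we see that this integral is a positive multiple of $\int\omega\wedge\bar\omega$. A square integrable holomorphic 2-form extends holomorphically to any resolution.
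\end{proof}

\end{document}
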